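\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}

\title[Vanishing of polynomial exponential sums]{Vanishing of polynomial exponential sums over finite fields of large characteristic}
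\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial of degree $d$ over $\F_q$, where $q=p^a$ and $p>d!$. Outside an explicit family of compositions with Dickson polynomials, we prove that the exponential sum of $f$ vanishes only if $f$ permutes $\F_q$. This establishes a nonvanishing conjecture of Wan outside that family, with no bound on $a$; the conjecture was known for $p>d^{4a}$. The family is empty if $a$ is prime to $\varphi(d)$, or if the odd part of $d$ is $1$ or $3$. The proof compares Dwork's expansion of the sum with the Puiseux series of $f^{-1}$ at infinity, and uses a fixed point congruence for polynomials with a cyclic symmetry. As an application, we determine all $f\in\Q[x]$ for which the first slope of the $L$-function of $f$ modulo $p$ converges as $p\to\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
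\tableofcontents

\section{Introduction}

Let $q=p^a$, let $\zeta_p$ be a primitive $p$th root of unity, and let $f\in\F_q[x]$ have degree $d<p$. Weil's theorem bounds the sum
\[
S_q(f):=\sum_{x\in\F_q}\zeta_p^{\Tr_{\F_q/\F_p}f(x)}
\]
from above, but does not say when it is zero. The sum vanishes exactly when $\Tr\circ f$ takes all values equally often. For $a=1$ this means that $f$ permutes $\F_q$. For large $a$ it appears to be a much weaker condition.

In this paper we show that, once $p$ is large in terms of $d$ alone, the two conditions remain equivalent for every $a$, apart from one explicit family which we cannot treat. We obtain this by computing $p$-adic valuations, and the computation also has consequences for Newton polygons.

\subsection{Nonvanishing}
Our main goal is the following conjecture of Wan \cite[Conjecture 1.7]{Wan26a}; see also \cite[Conjecture 1]{Wan26b}.

\begin{conjecture}\label{conj}
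Let $d\geq2$, and let $p$ be sufficiently large in terms of $d$. If $q$ is a power of $p$ with $\gcd(d,q-1)>1$, then $S_q(f)\neq0$ for every $f\in\F_q[x]$ of degree $d$.
\end{conjecture}

Wan \cite{Wan26b} proves the conclusion when $p>d^{4a}$, by estimating the second moment of the Galois conjugates of $S_q(f)$, and he improves the bound for polynomials defined over a subfield. The sum has at most $p-1$ conjugates however large $q$ is, and these bounds on $p$ grow with $a$. Our bound is independent of $a$.

Write $D_m(x,\alpha)$ for the Dickson polynomial, defined by $D_m(z+\alpha/z,\alpha)=z^m+(\alpha/z)^m$.

\begin{definition}
We say that $f\in\F_q[x]$ has a \emph{bad Dickson factor} if $f(x)=g(D_m(h(x),\beta))$, where $g,h\in\F_q[x]$, $\beta\in\F_q^\times$, and $m$ is an odd integer such that
\[
q\equiv\pm1\pmod m\qquad\text{but}\qquad p\not\equiv\pm1\pmod m.
\]
\end{definition}

\begin{theorem}\label{thm: main}
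Let $f\in\F_q[x]$ have degree $d\geq1$, with $p>d!$. Suppose that $f$ has no bad Dickson factor. Then the following are equivalent:
\begin{enumerate}
\item $S_q(f)=0$.
\item $f$ permutes $\F_q$.
\item $f$ is a composition over $\F_q$ of linear polynomials, powers $x^m$ with $\gcd(m,q-1)=1$, and polynomials $D_m(x,\beta)$ with $\gcd(m,q^2-1)=1$.
\end{enumerate}
In particular, $S_q(f)\neq0$ if $\gcd(d,q-1)>1$.
\end{theorem}

The list in (3) is the one familiar from Fried's solution of Schur's conjecture \cite{Fr70}. The new assertion is that the vanishing of one sum forces $f$ onto this list. For many $d$ and $q$ the hypothesis on $f$ is automatic.

\begin{corollary}\label{cor: all f}
Let $p>d!$, and let $d'$ be the largest odd divisor of $d$. The conclusions of Theorem \ref{thm: main} hold for \emph{every} $f\in\F_{p^a}[x]$ of degree $d$ in each of the following cases:
\begin{enumerate}
\item $a$ is prime to the order of $(\Z/d'\Z)^\times/\{\pm1\}$; for example, $a$ is any prime larger than $d$.
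\item $p\equiv\pm1\pmod{d'}$.
\end{enumerate}
In particular, Conjecture \ref{conj} is true for all $d$ of the form $2^j$ or $3\cdot2^j$.
\end{corollary}

\begin{remark}
We do not prove Conjecture \ref{conj} for polynomials with a bad Dickson factor. The first case left open is $f=cD_5(x,\beta)$ with $p\equiv\pm2\pmod5$ and $4\mid a$. See \S\ref{ssec: remaining}.
\end{remark}

\subsection{The first slope}
Let $f$ be a polynomial of degree $d\geq3$ over a field in which $d$ is invertible. There is a unique expression
\begin{equation}\label{eq: normal form}
f(x+b)=c_0+\sum_{j=1}^d c_jD_j(x,\alpha)\qquad\text{with}\quad c_{d-1}=c_{d-2}=0
\end{equation}
(see \S\ref{ssec: dickson}). We put $n(f):=\gcd\{j\geq1: c_j\neq0\}$. This is a divisor of $d$.

\begin{definition}
An integer $c$ is \emph{admissible} for $f$ if $c\equiv1\pmod{n(f)}$, or if $\alpha\neq0$ and $c\equiv-1\pmod{n(f)}$.\end{definition}

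Thus every integer is admissible when $n(f)=1$. Let $v$ be the $p$-adic valuation with $v(p)=1$.

\begin{theorem}\label{thm: valuation}
Let $f\in\F_q[x]$ have degree $d\geq3$, where $q=p^a$ and $p>d!$.
\begin{enumerate}
\item Suppose that $p$ is admissible for $f$. Then $x^{p-1}$ occurs in some power $f^k$, and the least such exponent $\kappa$ satisfies
\[
v(S_q(f))=\frac{a\kappa}{p-1},\qquad \frac{p-1}{d}\leq\kappa\leq\frac{p-1+(d-1)!}{d}.
\]
\item If $p$ is not admissible for $f$, then $v(S_q(f))\geq 3a/(2d)$.
\end{enumerate}
\end{theorem}

Recall that $S_{q^r}(f)=-(\omega_1^r+\dots+\omega_{d-1}^r)$, where the $\omega_i$ are the reciprocal roots of the $L$-function of $f$. The \emph{first slope} of $f$ is $\min_i v(\omega_i)/a$. For $f\in\Q[x]$, let $\lambda_p(f)$ be the first slope of $f$ modulo $p$. Proving a case of an older conjecture of Wan, Scholten and Zhu \cite{SZ02} showed that $\lambda_p(f)\to1/d$ for $f$ in a Zariski dense open set. Zhu \cite{Zhu03} extended this to the whole Newton polygon, and Ouyang and Yang \cite{OY16} gave a class of polynomials for which the polygons do not converge. For the first slope we can treat every polynomial.

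\begin{corollary}\label{cor: limit}
Let $f\in\Q[x]$ have degree $d\geq3$. Then $\lim_{p\to\infty}\lambda_p(f)$ exists if and only if either $n(f)\leq2$, or $\alpha\neq0$ and $n(f)\in\{3,4,6\}$. When it exists, the limit is $1/d$.
\end{corollary}

We now outline the proofs. In Dwork's expansion of $S_q(f)$, a single term dominates for all $a$ at once if $x^{p-1}$ occurs in $f^k$ for some $k<3(p-1)/(2d)$. For $k=\lceil(p-1)/d\rceil$ the corresponding criterion for the first slope is due to Scholten and Zhu \cite{SZ03}, and an expansion of the same kind is used in \cite[\S5]{NP26}. The difficulty is to find such a $k$ for a given $f$, as opposed to a generic one.

The coefficients in question are, up to units, the Puiseux coefficients of $f^{-1}$ at infinity whose indices are congruent to $p$ modulo $d$. Which residue classes occur in the Puiseux series is a question about the permutation representation of the monodromy group of $f$. We answer it using the structure theory of Schur rings over cyclic groups. The idea of applying Schur rings to these series is due to Pakovich and Muzychuk \cite{PM09}. They needed the constituents of the representation over $\Q$, whereas we must find when the constituent generated by $f^{-1}$ is irrational. This happens only in the presence of a power or a Dickson polynomial.

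Finally, a power either permutes $\F_q$, in which case it can be removed, or gives $f$ a symmetry of prime order $\ell$. In the second case we replace the $p$-adic argument by reduction modulo $\ell$, which localizes the sum to the unique fixed point.

\section{Notation and terminology}

\subsection{Notation related to exponential sums}
We fix an algebraic closure $\Fb$ of $\F_p$, and write $\psi(x)=\zeta_p^{\Tr_{\F_q/\F_p}x}$. Since $p$ is totally ramified in $\Q(\zeta_p)$, the number $v(S_q(f))$ does not depend on the choice of $\zeta_p$. We set $v(0)=\infty$. The coefficient of $x^e$ in a series $P$ is denoted by $[x^e]P$.

\subsection{Notation related to Dickson polynomials}\label{ssec: dickson}
A reference for the following facts is \cite{LMT93}. The polynomial $D_j(x,\alpha)$ is monic of degree $j$, and contains only monomials of the same parity as $j$. We have $D_j(x,0)=x^j$, and
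\begin{equation}\label{eq: dickson}
D_j(x,\alpha)=x^j-j\alpha x^{j-2}+\cdots\quad(j\geq2),\qquad D_{jm}(x,\alpha)=D_j(D_m(x,\alpha),\alpha^m).
\end{equation}
If $\beta\in\F_q$ and $\gcd(m,q^2-1)=1$, then $D_m(x,\beta)$ permutes $\F_q$.

For any $b$ and $\alpha$ we may expand $f(x+b)$ in the basis $1,D_1(x,\alpha),D_2(x,\alpha),\dots$. The condition $c_{d-1}=c_{d-2}=0$ says that $f(x+b)=c_d(x^d-d\alpha x^{d-2}+\cdots)$. This determines $b$ and then $\alpha$, which justifies \eqref{eq: normal form}. With $n=n(f)$, it follows from \eqref{eq: dickson} that
\begin{equation}\label{eq: g}
f(x)=g(D_n(x-b,\alpha)),\qquad\text{where}\quad g(x):=c_0+\sum_{j\geq1}c_{jn}D_j(x,\alpha^n).
\end{equation}

\begin{lemma}\label{lem: unique}
Let $m\geq3$. Suppose that, over some extension field, all exponents in the Laurent polynomial $f(b'+z+\alpha'/z)$ are divisible by $m$. Then $b'=b$, $\alpha'=\alpha$ and $m\mid n(f)$.
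\end{lemma}

\begin{proof}
Write $f(x+b')=c_0'+\sum_{j\geq1} c_j'D_j(x,\alpha')$. For $j\geq1$, the number $c_j'$ is the coefficient of $z^j$ in the Laurent polynomial, so it vanishes unless $m\mid j$. In particular $m\mid d$ and $c'_{d-1}=c'_{d-2}=0$. This expansion is therefore \eqref{eq: normal form}.
\end{proof}

\section{Permutation groups containing a full cycle}\label{sec: groups}

This section contains the group theory that will be applied to the monodromy group of $f$.

\subsection{Recollections on Schur rings}
A \emph{Schur ring} over a finite cyclic group $Z$ is a space $\cA$ of functions $Z\to\C$ which contains the constants and the characteristic function of $0$, and is stable under pointwise multiplication, convolution, and the substitution $t\mapsto-t$. It consists of the functions constant on the parts of a partition of $Z$, called its \emph{basic sets}. The definition shows that the Fourier transform of a Schur ring is a Schur ring.

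An \emph{$\cA$-subgroup} is a subgroup which is a union of basic sets. We use two standard facts \cite{Wi64,MP09}.
\begin{itemize}
\item For a basic set $B$, the \emph{radical} $\{t\in Z: B+t=B\}$ is an $\cA$-subgroup.
\item If $L$ is an $\cA$-subgroup, then the $L$-periodic functions in $\cA$ form a Schur ring over $Z/L$. Its basic sets are the images of those of $\cA$.
\end{itemize}

An \emph{automorphism} of $\cA$ is a permutation $g$ of $Z$ such that $g(t)-g(s)$ and $t-s$ lie in the same basic set, for all $s,t$. We call $\cA$ \emph{normal} if the translations form a normal subgroup of its automorphism group. We call it \emph{cyclotomic} if its basic sets are the orbits of a subgroup of $\operatorname{Aut}(Z)$. The following is the structure theorem of Leung and Man \cite{LM96,LM98}, in the form given by Evdokimov and Ponomarenko \cite[\S6]{EP03}.

\begin{theorem}\label{thm: LM}
Let $\cA$ be a Schur ring over a finite cyclic group $Z$. Suppose that a basic set containing a generator of $Z$ has trivial radical. Then there are a decomposition $Z=Z_0\times\cdots\times Z_r$ and Schur rings $\cA_i$ over $Z_i$ such that:
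\begin{enumerate}
\item The basic sets of $\cA$ are the products of basic sets of the $\cA_i$.
\item $\cA_0$ is normal and cyclotomic. (The group $Z_0$ may be trivial.)
\item For $i\geq1$, the basic sets of $\cA_i$ are $\{0\}$ and $Z_i\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\subsection{Constituents of the permutation representation}\label{ssec: constituents}
Let $Z=\Z/d\Z$ with $d\geq2$. Let $G$ be a group of permutations of $Z$ containing the translations, and let $G_0$ be the stabilizer of $0$. Fix a primitive $d$th root of unity $\zeta$. The permutation module $M=\C[Z]$ has the basis
\[
\epsilon_j=\sum_{i\in Z}\zeta^{-ij}[i]\qquad(j\in Z),
\]
on which translation by $1$ acts with distinct eigenvalues. Hence $M$ is multiplicity free, and each submodule is spanned by some of the $\epsilon_j$. The irreducible submodules thus define a partition of $Z$. Let $B$ be the part containing $1$.

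\begin{proposition}\label{prop: group}
There are a divisor $m$ of $d$ and a subgroup $K\subset(\Z/m\Z)^\times$ such that:
\begin{enumerate}
\item $B$ contains every $c\in(\Z/d\Z)^\times$ whose reduction modulo $m$ lies in $K$.
\item $G_0$ preserves the subgroup $N\subset Z$ of order $m$, and the permutations it induces on $N$ are exactly the multiplications by elements of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cA$ be the space of $G_0$-invariant functions on $Z$. Convolution identifies $\cA$ with $\End_G(M)$, and $\cA$ is a Schur ring. A function $\phi\in\cA$ acts on $\epsilon_j$ by the scalar $\widehat\phi(j)=\sum_t\phi(t)\zeta^{tj}$. By Schur's lemma, the basic sets of the Fourier transform $\widehat\cA$ are the parts of the partition above.

Let $L$ be the radical of $B$. Theorem \ref{thm: LM} applies to the quotient of $\widehat\cA$ over $Z/L$, and gives $Z/L=Z_0\times\cdots\times Z_r$. Put $m=\#Z_0$, so that the projection identifies $Z/mZ$ with $Z_0$. Let $K\subset(\Z/m\Z)^\times$ be the group defining $\cA_0$. Then $B$ is the inverse image of
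\[
K\times(Z_1\setminus\{0\})\times\cdots\times(Z_r\setminus\{0\}),
\]
which proves (1).

The subgroup $mZ$ is an $\widehat\cA$-subgroup, and the quotient ring over $Z/mZ$ is $\cA_0$. A function $\phi$ is supported on $N$ if and only if $\widehat\phi$ is $mZ$-periodic. In that case $\phi$ is $K$-invariant on $N$ if and only if $\widehat\phi$ is $K$-invariant on $Z/mZ$. So the elements of $\cA$ supported on $N$ are exactly the $K$-invariant functions on $N$. In other words, $G_0$ preserves $N$ and has the same orbits on it as $K$.

For $g\in G_0$ and $s\in Z$, the permutation $t\mapsto g(t+s)-g(s)$ belongs to $G_0$. Thus $g|_N$ is an automorphism of the cyclotomic Schur ring over $N$ defined by $K$. This ring is isomorphic to $\cA_0$, so it is normal. Since $g|_N$ fixes $0$ and normalizes the translations, it is multiplication by a unit modulo $m$. The orbit of a generator of $N$ shows that the units obtained are those in $K$.
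\end{proof}

\section{The inverse of a polynomial at infinity}\label{sec: puiseux}

Throughout this section $f\in\Fb[x]$ has degree $d$ with $3\leq d<p$, and we use the notation of \eqref{eq: normal form}. Let $w\in x+\Fb[[1/x]]$ be the solution of $c_dw^d=f(x)$. Inverting this series, we write
\[
x=X(w)=\sum_{e\leq1}\xi_ew^e\quad(\xi_1=1),\qquad\text{and put}\qquad X_j:=\sum_{e\equiv j\ (\mathrm{mod}\ d)}\xi_ew^e .
\]
The \emph{degree} of a nonzero element of $\Fb((1/w))$ is the largest exponent of $w$ occurring in it. Our aim is the following statement.

\begin{proposition}\label{prop: support}
Let $c$ be an integer prime to $d$. Then $X_c\neq0$ if and only if $c$ is admissible for $f$. In that case $\deg X_c\geq1-(d-1)!$.
\end{proposition}

\subsection{The monodromy group}
Put $y=w^d$, and fix a primitive $d$th root of unity $\zeta\in\Fb$. The roots of $f(T)-c_dy$ are the series $x_i=X(\zeta^iw)$, for $i\in Z=\Z/d\Z$. Let $E\subset\Fb((1/w))$ be the field they generate over $\Fb(y)$, and let $G=\Gal(E/\Fb(y))$. This group permutes $Z$, and the substitution $w\mapsto\zeta w$ induces translation by $1$. The fixed field of $G_0$ is $\Fb(x)$. We have
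\begin{equation}\label{eq: projection}
X_j=\frac1d\sum_{i\in Z}\zeta^{-ij}x_i .
\end{equation}
So $X_j$ lies in $E$ and is integral over $\Fb[y]$.

Choose a Teichm\"uller lift of $\zeta$ to characteristic zero, and use it to define $B$ as in \S\ref{ssec: constituents}.

\begin{lemma}\label{lem: B}
We have $X_j\neq0$ for all $j\in B$.
\end{lemma}

\begin{proof}
Since $p>d$, the order of $G$ is prime to $p$. Its irreducible representations therefore remain irreducible modulo $p$ \cite[\S15.5]{Se77}. It follows that the $\epsilon_j$ with $j\in B$ span an irreducible submodule of $\Fb[Z]$. The $G$-equivariant map $[i]\mapsto x_i$ sends $\epsilon_j$ to $d\cdot X_j$. As $X_1\neq0$, it is injective on this submodule.
\end{proof}

Let $m$ and $K$ be given by Proposition \ref{prop: group}.

\begin{lemma}\label{lem: dihedral}
Suppose that $m\geq3$. Then $m\mid n(f)$. Moreover $K=\{1\}$ if $\alpha=0$, and $K=\{\pm1\}$ if $\alpha\neq0$.
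\end{lemma}

\begin{proof}
Put $\eta=\zeta^{d/m}$. For $j\in\Z/m\Z$ let
\[
Y_j:=\sum_{e\equiv j\ (\mathrm{mod}\ m)}\xi_ew^e=\frac1m\sum_{t\in\Z/m\Z}\eta^{-tj}x_{td/m}.
\]
An element of $G_0$ which acts on $N$ by $k\in K$ sends $Y_j$ to $Y_{j/k}$. So $G_0$ permutes the $Y_k$ with $k\in K$ transitively, and they are all nonzero. Their sum and product lie in $\Fb(x)$ and are integral over $\Fb[y]\subset\Fb[x]$. Both are therefore polynomials in $x$. Applied to the product, this gives
\[
\sum_{k\in K}\deg Y_k\geq0 .
\]
Now $\deg Y_1=1$. For a unit $k\neq1$ we have $\deg Y_k\leq-1$, and equality requires $k=-1$. Hence either $K=\{1\}$, or $K=\{\pm1\}$ and $Y_1Y_{-1}$ is a nonzero constant $\alpha'$. In the first case put $\alpha'=0$.

The sum of the $Y_k$ has leading term $w$, so it equals $x-b'$ for some constant $b'$. With $z=Y_1$, we obtain $x=b'+z+\alpha'/z$. The substitution $w\mapsto\eta w$ fixes $f(x)$ and multiplies $z$ by $\eta$. As $z$ is transcendental over $\Fb$, all exponents in $f(b'+z+\alpha'/z)$ are divisible by $m$. We conclude by Lemma \ref{lem: unique}.
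\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: support}]
Suppose that $c$ is admissible. Then its reduction modulo $m$ lies in $K$: this is clear for $m\leq2$, and follows from Lemma \ref{lem: dihedral} for $m\geq3$. So $c\in B$ by Proposition \ref{prop: group}, and $X_c\neq0$ by Lemma \ref{lem: B}.

For the converse, put $n=n(f)$, and let $z$ be the solution of $z+\alpha/z=x-b$ with leading term $w$. By \eqref{eq: normal form}, we have $w^d\in z^d(1+z^{-n}\Fb[z^{-n}])$. Taking a $d$th root and inverting gives $z\in w(1+w^{-n}\Fb[[w^{-n}]])$. Every nonzero exponent in $X=b+z+\alpha/z$ is therefore admissible. Since $n\mid d$ and $d\nmid c$, we get $X_c=0$ if $c$ is not admissible.

It remains to bound the degree. The embedding $E\subset\Fb((1/w))$ defines a place $P$ above $y=\infty$, with uniformizer $1/x$ and ramification index $d$. Hence there are $\#G/d\leq(d-1)!$ places above $y=\infty$. Each $x_i$ has a simple pole at each of them, and no other poles. By \eqref{eq: projection}, the function $X_c$ has at most simple poles at these places, and no others. If $\deg X_c=e<0$, then $X_c$ has a zero of order $-e$ at $P$. Counting zeros and poles gives $-e\leq(d-1)!-1$.
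\end{proof}

\subsection{Coefficients of powers}
The link with exponential sums is a form of Lagrange inversion in characteristic $p$.

\begin{lemma}\label{lem: lagrange}
If $k\geq1$ and $dk\leq2p-2$, then $[x^{p-1}]f^k=-dk\,c_d^k\,\xi_{p-dk}$. In particular, $x^{p-1}$ occurs in $f^k$ if and only if $\xi_{p-dk}\neq0$.
\end{lemma}

\begin{proof}
The residue of $f(x)^kx^{-p}\,dx$ at infinity may be computed with either $x$ or $w$. Thus
\[
[x^{p-1}]f^k=[w^{-1}]\bigl(c_d^k\,w^{dk}X(w)^{-p}X'(w)\bigr).
\]
In characteristic $p$ we have $X(w)^{-p}\in w^{-p}+w^{-2p}\Fb[[1/w]]$. Since $\deg X'=0$ and $dk-2p\leq-2$, only the term $w^{-p}$ contributes. We obtain $c_d^k\,[w^{p-1-dk}]X'=c_d^k(p-dk)\xi_{p-dk}$. Finally $dk\neq0$ in $\F_p$, because $d,k<p$.
\end{proof}

\section{Valuations of exponential sums}\label{sec: valuation}

In this section we deduce Theorem \ref{thm: valuation} from Proposition \ref{prop: support}.

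\subsection{Dwork's expansion}
Let $f=\sum_j f_jx^j\in\F_q[x]$ have degree $d$, with $2\leq d<p$. Let $\kappa$ be the least $k$ such that $x^{p-1}$ occurs in $f^k$, or $\infty$ if there is none. Adding a constant to $f$ changes neither $\kappa$ nor $v(S_q(f))$, so we assume here that $f_0=0$. Put $\ord=(p-1)v$, and write $\hat c$ for the Teichm\"uller lift of $c\in\F_q$.

We recall Dwork's splitting function \cite[\S4]{Dw62}. Let $\pi$ be a zero of $\sum_{i\geq0}t^{p^i}/p^i$ with $\ord\pi=1$, and let $\theta(t)$ be the Artin--Hasse exponential of $\pi t$. Then $\theta(t)=\sum_k\mu_k\pi^kt^k$, where $\mu_k\in\Z_p$ and $\mu_k=1/k!$ for $k<p$. We may take $\zeta_p=\theta(1)$, and then $\psi(c)=\prod_{i=0}^{a-1}\theta(\hat c^{\,p^i})$ for all $c\in\F_q$.

Define $A_e\in W(\F_q)[\pi]$ by
\[
\prod_{j=1}^d\theta(\hat f_jx^j)=\sum_{e\geq0}A_ex^e,
\]
and put $A_e=0$ for $e<0$. Expanding the product shows that $\ord A_e\geq e/d$. With $\hat f=\sum_j\hat f_jx^j$, it also shows that
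\[
A_e\equiv\sum_{k=0}^{p-2}\frac{\pi^k}{k!}\,[x^e]\hat f^{\,k}\pmod{\pi^{p-1}}.
\]
Since $\ord p=p-1$, we deduce that
\begin{equation}\label{eq: A}
\min(\ord A_{p-1},\,p-1)=\min(\kappa,\,p-1).
\end{equation}
Let $\sigma$ be the Frobenius automorphism of $W(\F_q)[\pi]$ fixing $\pi$.

\begin{lemma}\label{lem: trace}
We have
\begin{equation}\label{eq: trace}
S_q(f)=q+(q-1)\sum_u\ \prod_{i\in\Z/a\Z}\sigma^i(A_{pu_{i+1}-u_i}),
\end{equation}
where $u=(u_i)_{i\in\Z/a\Z}$ runs over the tuples of positive integers.
\end{lemma}

\begin{proof}
We have $\psi(f(x))=\prod_{i=0}^{a-1}\sum_e\sigma^i(A_e)\hat x^{\,ep^i}$. The sum over $x\in\F_q^\times$ is $(q-1)\sum\prod_i\sigma^i(A_{e_i})$, taken over the tuples $(e_i)$ of nonnegative integers such that $q-1$ divides $\sum_ie_ip^i$. The zero tuple and the point $x=0$ together contribute $q$.

For a nonzero tuple put $u_i=(q-1)^{-1}\sum_{t=0}^{a-1}e_{i+t}p^t>0$, with indices modulo $a$. This is the unique solution of the equations $e_i=pu_{i+1}-u_i$. The divisibility condition says that $u_0$ is an integer, and then these equations show that every $u_i$ is an integer.
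\end{proof}

\begin{proposition}\label{prop: dominant}
Put $\delta=(p-1)/d$.
\begin{enumerate}
\item We always have $v(S_q(f))\geq a/d$.
\item If $\kappa<3\delta/2$, then $v(S_q(f))=a\kappa/(p-1)$.
\item If $\kappa\geq3\delta/2$, then $v(S_q(f))\geq3a/(2d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s\geq0$ be a real number with $\ord A_{p-1}\geq\delta+s$. Consider a tuple $u$ with exactly $r$ entries different from $1$. Then $\sum_iu_i\geq a+r$, and there are at least $a-2r$ indices $i$ with $u_i=u_{i+1}=1$. Since $\sum_i(pu_{i+1}-u_i)/d=\delta\sum_iu_i$, the term indexed by $u$ in \eqref{eq: trace} has order at least
\begin{equation}\label{eq: estimate}
\delta(a+r)+s(a-2r)=a(\delta+s)+r(\delta-2s).
\end{equation}
The term $q$ has order $a(p-1)>3a\delta/2$.

Taking $s=0$ proves (1). In case (3), equation \eqref{eq: A} allows us to take $s=\delta/2$. In case (2), it gives $\ord A_{p-1}=\kappa$, and we take $s=\kappa-\delta<\delta/2$. The tuple $(1,\dots,1)$ then contributes a term of order exactly $a\kappa$. By \eqref{eq: estimate}, every other term has larger order.
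\end{proof}

\subsection{The first slope}

\begin{proof}[Proof of Theorem \ref{thm: valuation}]
Suppose that $p$ is admissible, and let $e=\deg X_p$. By Proposition \ref{prop: support}, we have $1-(d-1)!\leq e\leq1$. So the integer $k=(p-e)/d$ satisfies
\[
p-1\leq dk\leq p-1+(d-1)!<\tfrac32(p-1),
\]
where we have used $p-1\geq d!\geq3\,(d-1)!$. Lemma \ref{lem: lagrange} shows that $\kappa=k$, and Proposition \ref{prop: dominant}(2) applies.

If $p$ is not admissible, then $X_p=0$. Lemma \ref{lem: lagrange} gives $d\kappa>2p-2$, and Proposition \ref{prop: dominant}(3) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: limit}]
For large $p$, reduction modulo $p$ preserves the expression \eqref{eq: normal form}, the integer $n(f)$, and the vanishing or nonvanishing of $\alpha$. The rational function $\sum_{r\geq1}S_{p^r}(f)T^r$ has its poles at the $\omega_i^{-1}$. Its $p$-adic radius of convergence therefore gives
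\[
\lambda_p(f)=\liminf_{r\to\infty}v(S_{p^r}(f))/r.
\]
By Theorem \ref{thm: valuation}, $\lambda_p(f)$ tends to $1/d$ along the admissible primes, and is at least $3/(2d)$ at all other large primes. By Dirichlet's theorem, the limit exists if and only if every unit modulo $n(f)$ is admissible. This is the stated condition.
\end{proof}

\section{Nonvanishing}\label{sec: nonvanishing}

Theorem \ref{thm: valuation} shows that $S_q(f)\neq0$ when $n(f)=1$. To prove Theorem \ref{thm: main}, we must account for the factor $D_n(x-b,\alpha)$ in \eqref{eq: g}.

\subsection{Cyclic symmetries}
The following congruence is classical for monomials; cf.\ \cite{Wan26b}.

\begin{lemma}\label{lem: fixed point}
Suppose that $f(b+\omega x)=f(b+x)$, where $b\in\F_q$ and $\omega\in\F_q^\times$ has prime order $\ell$. Then $S_q(f)\neq0$.
\end{lemma}

\begin{proof}
The map $b+x\mapsto b+\omega x$ fixes $b$, and all its other orbits have size $\ell$. Hence $S_q(f)$ is congruent modulo $\ell\Z[\zeta_p]$ to the unit $\psi(f(b))$.
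\end{proof}

\subsection{Dickson factors}
Let $q$ and $n$ be odd, let $\alpha\in\F_q^\times$, and let $g\in\F_q[x]$. For $m\mid n$ put
\[
f_m(x):=g(D_m(x,\alpha^{n/m})).
\]
By \eqref{eq: dickson}, we have $f_n(x)=f_m(D_{n/m}(x,\alpha))$.

\begin{lemma}\label{lem: two tori}
Let $n_-=\gcd(n,q-1)$ and $n_+=\gcd(n,q+1)$. Then
\[
S_q(f_n)=S_q(f_{n_-})+S_q(f_{n_+})-S_q(f_1).
\]
\end{lemma}

\begin{proof}
For $\beta\in\F_q^\times$, the map $z\mapsto z+\beta/z$ sends the disjoint union of $\F_q^\times$ and $\{z\in\F_{q^2}:z^{q+1}=\beta\}$ to $\F_q$. Every $x\in\F_q$ has exactly two preimages. They both lie in the first set if $x^2-4\beta$ is a nonzero square, and both in the second if it is a nonsquare. If it is zero, there is one in each.

Choose $z_0\in\F_{q^2}$ with $z_0^{q+1}=\alpha$, and put $\Phi(t)=\psi(g(t+\alpha^n/t))$. Taking $\beta=\alpha^{n/m}$, we find that $2S_q(f_m)=U_m+V_m$, where
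\[
U_m=\sum_{z^{q-1}=1}\Phi(z^m),\qquad V_m=\sum_{z^{q+1}=1}\Phi(z_0^nz^m).
\]
The sum $U_m$ depends on $m$ only through $\gcd(m,q-1)$, and $V_m$ only through $\gcd(m,q+1)$. As $n$ is odd, $\gcd(n_-,q+1)=\gcd(n_+,q-1)=1$. Therefore $2S_q(f_{n_-})=U_n+V_1$ and $2S_q(f_{n_+})=U_1+V_n$, which gives the identity.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear, and (3) implies $\gcd(d,q-1)=1$. We prove (1)$\Rightarrow$(3) by induction on $d$. There is nothing to prove for $d=1$. For $d=2$, Lemma \ref{lem: fixed point} with $\omega=-1$ shows that (1) never holds.

Let $d\geq3$, suppose that $S_q(f)=0$, and write $f(x)=g(D_n(x-b,\alpha))$ as in \eqref{eq: g}. By Theorem \ref{thm: valuation}(1), we have $n>1$. By Lemma \ref{lem: fixed point} with $\omega=-1$, the integer $n$ is odd. We claim that $D_n(x,\alpha)$ is one of the permutation polynomials listed in (3). Granting this, $S_q(g)=S_q(f)=0$. The polynomial $g$ has smaller degree and no bad Dickson factor, so induction completes the proof.

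If $\alpha=0$, then $\gcd(n,q-1)=1$ by Lemma \ref{lem: fixed point}, as claimed.

Suppose that $\alpha\neq0$ and, for a contradiction, that $\gcd(n,q^2-1)>1$. The integers $n_-$ and $n_+$ of Lemma \ref{lem: two tori} are odd, coprime, and not both $1$. Let $m$ be the larger and $m'$ the smaller, so that $m\geq3$ and $m'\leq m-1$. We have
\[
f(x)=g\bigl(D_m(D_{n/m}(x-b,\alpha),\alpha^{n/m})\bigr)\qquad\text{and}\qquad q\equiv\pm1\pmod m.
\]
Since $f$ has no bad Dickson factor, $p\equiv\pm1\pmod m$.

Put $e=\deg g$. By \eqref{eq: g}, the polynomial $f_m$ has degree $em$ and expansion
\[
f_m(x)=c_0+\sum_{j=1}^{e}c_{jn}D_{jm}(x,\alpha^{n/m}).
\]
As $m\geq3$, this is the expression \eqref{eq: normal form} for $f_m$. Its parameter $\alpha^{n/m}$ is nonzero, and $n(f_m)=m$. So $p$ is admissible for $f_m$. Using Theorem \ref{thm: valuation}(1) and $p-1\geq(em)!$, we obtain
\[
v(S_q(f_m))\leq\frac{a}{em}\left(1+\frac{(em-1)!}{p-1}\right)\leq\frac a{em}\left(1+\frac1m\right)<\frac a{e(m-1)}.
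\]
On the other hand, $f_{m'}$ and $f_1$ have degree at most $e(m-1)$. Their sums have valuation at least $a/(e(m-1))$, by Proposition \ref{prop: dominant}(1); in degree one the sum is zero. Lemma \ref{lem: two tori} now gives $v(S_q(f))=v(S_q(f_m))<\infty$. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: all f}]
The degree $m$ of a bad Dickson factor divides $d'$. The class of $p$ in $(\Z/m\Z)^\times/\{\pm1\}$ is then nontrivial and has order dividing $a$. This group is a quotient of $(\Z/d'\Z)^\times/\{\pm1\}$, so neither (1) nor (2) can hold. If $d'\in\{1,3\}$, then (2) holds for all $p>d!$.
\end{proof}

\subsection{The remaining case}\label{ssec: remaining}
The hypothesis on Dickson factors was used only to make $p$ admissible for $f_m$. Without it, Theorem \ref{thm: valuation}(2) applies to $f_m$, and the tuple $(1,\dots,1)$ need not dominate \eqref{eq: trace}. A nonconstant tuple cannot take its place as the unique dominant term, because its cyclic shifts contribute Frobenius conjugate terms of the same valuation. To complete the proof of Conjecture \ref{conj} by this method, one would have to control the cancellation among those terms uniformly in $a$. We do not know how to do this.

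\end{document}
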